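\documentclass[10pt,reqno]{amsart}

\title{Transportation-cost inequalities fail under negative association}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rem}[equation]{Remark}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lip}{\mathrm{Lip}_1}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{H}}
\newcommand{\Hnm}{\Ent(\nu\mid\mu)}
\newcommand{\Tdnm}{\mathcal{T}_d(\nu,\mu)}
\newcommand{\ep}{\varepsilon}
\newcommand{\mean}{\langle\varphi,\mu\rangle}

\begin{document}

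\begin{abstract}
Mossel conjectured that $1$-Lipschitz functions of $N$ negatively associated binary variables have Gaussian concentration at scale $\sqrt N$. Equivalently, their law should satisfy Marton's transportation-cost inequality. We disprove this conjecture by constructing a negatively associated measure on the discrete cube which gives mass $1/2-o(1)$ to each of two sets at Hamming distance at least $N^{2/3}(\log N)^{-4}$. Thus the theorems of Pemantle and Peres \cite{PP} and of Garbe and Vondr\'ak \cite{GV} do not extend to negative association.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, the cube $\X_N=\{-1,1\}^N$ carries the coordinatewise order and the Hamming distance $d(x,x')=\#\{i: x_i\neq x'_i\}$. We write $\Lip$ for the set of $1$-Lipschitz functions on $\X_N$, $\mean$ for $\int\varphi\,d\mu$, and $[n]$ for $\{1,\dots,n\}$. The letters $C,c$ denote positive absolute constants which may change from line to line.

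\subsection{Negative association and Mossel's conjecture}
A probability measure $\mu$ on $\X_N$ is \emph{negatively associated} (N.A.) if
\begin{equation}\label{NA}
\Cov_\mu(f,g)\leq 0
\end{equation}
whenever $f$ and $g$ are nondecreasing and depend on disjoint sets of coordinates \cite{JDP}. Examples include product measures, sampling without replacement, uniform spanning trees and determinantal measures (see \cite{BBL}). A product of N.A. measures is N.A. \cite{JDP}.

Under negative association, the sum of the coordinates satisfies the same Chernoff--Hoeffding bounds as in the independent case \cite{DR}. This is a main reason why the notion is so widely used. For product measures, these bounds extend to all Lipschitz functions. The following problem, due to E.~Mossel, is recorded in the introduction of \cite{PP}.

\begin{conj}[Mossel]
There are $C,c>0$ such that, for every $N$ and every N.A. measure $\mu$ on $\X_N$,
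\begin{equation}\label{Mossel}
\forall\varphi\in\Lip,\quad\forall u\geq0,\quad \mu\big(\varphi\geq\mean+u\big)\leq Ce^{-cu^2/N}.
\end{equation}
\end{conj}

We will show that (\ref{Mossel}) is false, and that the scale $\sqrt N$ is wrong by a power of $N$.

\subsection{Norm-entropy inequalities and their integral criterion}
Let $\mu$ be a probability measure on a finite set, and let $\Phi=-\Phi$ be a class of functions on this set. For another probability measure $\nu$, put
$$\|\nu-\mu\|^*_\Phi=\sup_{\varphi\in\Phi}\big\{\langle\varphi,\nu\rangle-\mean\big\},\qquad \Hnm=\int\log\frac{d\nu}{d\mu}\,d\nu,$$
with $\Hnm=+\infty$ if $\nu\not\ll\mu$. For $\Phi=\Lip$, the first quantity is the optimal transportation cost $\Tdnm$. Let $\C$ be the set of convex lower semi-continuous functions $\alpha:\R^+\to[0,+\infty]$ with $\alpha(0)=0$. The map $\alpha\mapsto\alpha^\circledast$, where $\alpha^\circledast(\lambda)=\sup_{x\geq0}\{\lambda x-\alpha(x)\}$, is an involution of $\C$. Finally, let
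$$\|\varphi\|_\tau=\inf\Big\{b>0:\int e^{\varphi^2/b^2}\,d\mu\leq2\Big\}.$$

We recall the idea, developed by N.~Gozlan in \cite{Goz}, that an inequality between $\|\nu-\mu\|_\Phi^*$ and $\Hnm$ is decided by the exponential integrability of the individual functions of $\Phi$. Part (1) below is due to Gozlan and L\'eonard \cite{GL} and is restated in \cite{Goz}. Part (2) is the case $\alpha(x)=x^2$ of the main theorem of \cite{Goz}.

\begin{thm}\label{criterion}~
\begin{enumerate}
\item Let $\alpha\in\C$. The inequality $\alpha(\|\nu-\mu\|^*_\Phi)\leq\Hnm$ holds for all $\nu$ if and only if
$$\forall\varphi\in\Phi,\quad\forall\lambda\geq0,\quad\log\int e^{\lambda(\varphi-\mean)}\,d\mu\leq\alpha^\circledast(\lambda).$$
\item If $\|\nu-\mu\|_\Phi^*\leq a\sqrt{\Hnm}$ for all $\nu$, then $\|\varphi-\mean\|_\tau\leq3a$ for all $\varphi\in\Phi$. Conversely, if $\|\varphi-\mean\|_\tau\leq b$ for all $\varphi\in\Phi$, then the former inequality holds with $a=Cb$.
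\end{enumerate}
\end{thm}

Up to constants, (\ref{Mossel}) says that $\|\varphi-\mean\|_\tau\leq C\sqrt N$ on $\Lip$. By part (2), the conjecture is therefore equivalent to the validity, for all N.A. measures, of the transportation-cost inequality (T.C.I.)
\begin{equation}\label{T1}
\forall\nu,\quad\Tdnm^2\leq CN\,\Hnm,
\end{equation}
which K.~Marton proved for product measures \cite{Mar}. A single hidden real variable can destroy (\ref{Mossel}), and hence (\ref{T1}), provided that some Lipschitz function detects it at a scale larger than $\sqrt N$. We will build such a variable. To show that it can be detected, we will use a standard maximal inequality, which we derive from part (1) with a different class $\Phi$.

\subsection{Failure of Gaussian concentration}
Set
$$\Delta_N=\frac{N^{2/3}}{(\log N)^4}.$$
Here is our main result. Its proof occupies Sections 2, 3 and 4.

\begin{thm}\label{main}
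For every large enough $N$, there are an N.A. measure $\mu$ on $\X_N$ and sets $A_+,A_-\subset\X_N$ such that
$$\mu(A_\pm)\geq\frac12-o(1)\qquad\text{and}\qquad d(A_+,A_-)\geq\Delta_N.$$
In particular, some $\varphi\in\Lip$ satisfies
\begin{equation}\label{main-bis}
\mu\Big(\varphi\geq\mean+\frac{\Delta_N}3\Big)\geq\frac13\qquad\text{and}\qquad\Var_\mu(\varphi)\geq\frac{N^{4/3}}{9(\log N)^8},
\end{equation}
and Mossel's conjecture is false.
\end{thm}

\begin{rem}\label{remarks}~
\begin{itemize}
\item Monotonicity of $\varphi$ does not help. Let $S$ be the number of coordinates equal to $1$. Then $(\varphi+S)/2$ is nondecreasing and $1$-Lipschitz, while $\Var_\mu(S)\leq N/4$ by (\ref{NA}).
\item We do not know whether the exponent $2/3$ is optimal, or even whether the variance of a $1$-Lipschitz function under an N.A. measure is always $o(N^2)$.
\end{itemize}
\end{rem}

Let us explain what a counterexample has to achieve. Suppose that $f,g\in\Lip$ depend on disjoint sets of coordinates $I$ and $J$, and let $S_I,S_J$ count the coordinates equal to $1$ in these sets. Apply (\ref{NA}) to the pairs $(S_I+f,S_J+g)$ and $(S_I-f,S_J-g)$ and add. This gives the classical bound (see \cite{New})
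$$\Cov_\mu(f,g)\leq-\Cov_\mu(S_I,S_J)\leq N/8.$$
So the hidden variable must be visible at a scale much larger than $\sqrt N$ on the whole cube, and yet, for \emph{every} splitting of the coordinates, be almost invisible on one of the two sides.

We obtain this by a form of secret sharing. Half of the coordinates are independent \emph{keys}. The other half are \emph{signals}, each slightly biased by the product of the hidden variable with a function of many parities of keys. A set containing at most half of the keys can read very few of these parities. Weak negative interactions are added, and they absorb all the positive correlations that remain.

\subsection{Applications to T.C.Is}
Taking products of the preceding example gives counterexamples at all larger scales, including the scale of large deviations.

\begin{thm}\label{scales}
There are $\delta_0,C>0$ with the following property. If $N^{-1/3}\leq\delta\leq\delta_0$, then there are an N.A. measure $\mu$ on $\X_N$ and $\varphi\in\Lip$ such that
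$$\mu\big(\varphi\geq\mean+\delta N\big)\geq\exp\big(-CN\delta^3\log^{12}(1/\delta)\big).$$
\end{thm}

Thus a T.C.I. valid for all N.A. measures must have a rate function which is essentially cubic near $0$, or smaller.

\begin{thm}\label{TCI}~
\begin{enumerate}
\item If the measure $\mu$ of Theorem \ref{main} satisfies $\Tdnm\leq a\sqrt{\Hnm}$ for all $\nu$, then $a\geq\Delta_N/9$.
\item Let $\alpha\in\C$. Suppose that, for infinitely many $N$, every N.A. measure $\mu$ on $\X_N$ satisfies
$$\forall\nu,\quad N\alpha\Big(\frac{\Tdnm}N\Big)\leq\Hnm.$$
Then $\alpha(\delta)\leq C\delta^3\log^{12}(1/\delta)$ for all $\delta\in(0,\delta_0]$.
\end{enumerate}
\end{thm}

These two theorems are proved in Section 5.

\subsection{About the literature}
The link between (\ref{Mossel}) and (\ref{T1}) goes back to Marton \cite{Mar} and to Bobkov and G\"otze \cite{BG}. Integral criteria for inequalities such as (\ref{T1}) were obtained by Djellout, Guillin and Wu \cite{DGW} and by Bolley and Villani \cite{BV}, before the general result of \cite{Goz}.

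The positive results on Mossel's conjecture that we know of are of two kinds. Those of the first kind restrict the function. Sums are treated in \cite{DR}. Shao \cite{Shao} compares convex functions of sums with the independent case, and Christofides and Vaggelatou \cite{CV} do the same for supermodular functions.

Those of the second kind strengthen the hypothesis on the measure. R.~Pemantle and Y.~Peres \cite{PP} proved (\ref{Mossel}) for homogeneous measures with the stochastic covering property, and for all strong Rayleigh measures. K.~Garbe and J.~Vondr\'ak \cite{GV} proved it under negative regression. Related functional inequalities and refinements are due to Hermon and Salez \cite{HS} and to Adamczak and Polaczyk \cite{AP}. All these hypotheses are stable under conditioning on coordinates, which negative association is not. Theorem \ref{main} shows that (\ref{NA}) alone cannot replace them. We are not aware of an earlier N.A. example in which $\Var_\mu(\varphi)/N$ is unbounded.

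Several of our tools are classical. Proving a correlation inequality by interpolating between independent and identical copies is the method of Pitt \cite{Pitt}; see also \cite{HPS}. Riesz products with imaginary coefficients are a standard way to produce bounded functions with prescribed first-order Fourier coefficients. Lemma \ref{assign} is a variant of the degeneracy ordering of a sparse graph.

\section{Construction of the measure.}
The measure will live on $\X_{2n}$, with $n$ large. A point is written $x=(z,y)$, where $z\in\X_n$ is the vector of keys and $y\in\X_n$ is the vector of signals. The indices $k,k'$ refer to keys, and $i,j$ to signals. We fix
$$M=\lfloor n^{2/3}\rfloor,\quad r=\lceil15\log n\rceil,\quad D=4rM,\quad\beta=\frac1{n^{1/3}(\log n)^2},\quad\kappa=\frac1{100}.$$
We first choose the sets of keys whose parities will be used.

\begin{lem}\label{design}
For $n$ large enough, there are sets $B_{j,s}\subset[n]$ of cardinality $4r$, indexed by $(j,s)\in[n]\times[M]$ and called blocks, with the following properties. For each $j$, the blocks $B_{j,1},\dots,B_{j,M}$ are disjoint. If $V_j$ denotes their union, then:
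\begin{itemize}
\item[$(D_1)$] Every $k$ belongs to at most $2D$ of the sets $V_j$.
\item[$(D_2)$] If $i\neq j$, then $|V_i\cap V_j|\leq2D^2/n$. If $k\neq k'$, then at most $2D^2/n$ of the sets $V_j$ contain $\{k,k'\}$.
\item[$(D_3)$] If $k\neq k'$, then at most $8$ blocks contain $\{k,k'\}$.
\item[$(D_4)$] If $U\subset[n]$ and $|U|\leq n/2$, then at most $|U|$ blocks have more than $3r$ elements in $U$.
\end{itemize}
Blocks are always counted according to their indices $(j,s)$.
\end{lem}

\begin{proof}
Independently for each $j$, draw $D$ elements of $[n]$ without replacement, and cut the sequence into $M$ consecutive blocks. We show that each property holds with probability tending to $1$.

The counts in $(D_1)$ and $(D_2)$ are binomial or hypergeometric, with means at most $D$ and $D^2/n$ respectively. Both numbers exceed $n^{1/3}$. Chernoff's bound also holds for hypergeometric variables \cite{Hoe}, so each of the $O(n^2)$ required inequalities fails with probability at most $e^{-n^{1/3}/3}$.

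The count in $(D_3)$ is binomial with mean $D(4r-1)/(n-1)\leq n^{-1/4}$. It is thus at least $9$ with probability at most $n^{-9/4}$, and there are fewer than $n^2$ pairs.

Finally, fix $U$ with $1\leq|U|=u\leq n/2$. Given the blocks drawn before it, a block is a uniform subset of cardinality $4r$ of a set with at least $0.9\,n$ elements. In this set, $U$ has proportion at most $5/9$. By Hoeffding's inequality \cite{Hoe}, the block has more than $3r$ elements in $U$ with conditional probability at most
$$\exp\big(-8r(3/4-5/9)^2\big)\leq e^{-2r/7}\leq n^{-4}.$$
There are at most $n^2$ blocks. Hence $(D_4)$ fails with probability at most
$$\sum_{u\geq1}n^u\,n^{2(u+1)}\,n^{-4(u+1)}=o(1).\qedhere$$
\end{proof}

Such a family is fixed from now on. Property $(D_4)$ will be used in the following form.

\begin{lem}\label{assign}
Let $W\subset[n]$ with $|W|\leq n/2$. There are sets $R_{j,s}\subset B_{j,s}$ of cardinality $r$ such that every $k\in W$ belongs to at most $4r$ of them.
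\end{lem}

\begin{proof}
Call a block \emph{heavy for $U$} if it has more than $3r$ elements in $U$. If $\emptyset\neq U\subset W$, then by $(D_4)$ and averaging, some $k\in U$ lies in at most $4r$ blocks which are heavy for $U$.

First give to each block its elements outside $W$. Then start from $U=W$ and repeat the following step until $U$ is empty: choose $k\in U$ as above, give it to the blocks which contain it and are heavy for $U$, and remove it from $U$. Each $k\in W$ is given to at most $4r$ blocks. At the first moment when a block is not heavy, at least $r$ of its elements lie outside $U$, and all of these have been given to it. Let $R_{j,s}$ consist of $r$ of them.
\end{proof}

Let $\ep=(\ep_{j,s})$ be an array of signs. It is arbitrary until Section 4. Define
$$\chi_{j,s}(z)=\ep_{j,s}\prod_{k\in B_{j,s}}z_k,\qquad\psi_j(z)=\operatorname{Im}\prod_{s=1}^M\Big(1+\frac{\sqrt{-1}}{\sqrt M}\,\chi_{j,s}(z)\Big),$$
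and
$$K_{jk}=\kappa\Big(\frac{\mathbf 1_{\{k\in V_j\}}}D+\frac1n\Big).$$

Let $\omega=(z,\Gamma,t)$ have three independent components:
\begin{itemize}
\item $z$ is uniform on $\X_n$;
\item $\Gamma_j=\gamma_j-\frac1n\sum_i\gamma_i$, where $\gamma$ is a standard Gaussian vector in $\R^n$, so that $\E[\Gamma_i\Gamma_j]=-1/n$ for $i\neq j$;
\item $t$, the hidden variable, is a standard Gaussian real number.
\end{itemize}
The field acting on the signal $j$ is
\begin{equation}\label{field}
h_j(\omega)=\Gamma_j-\sum_kK_{jk}z_k+\beta\tanh(t)\,\psi_j(z).
\end{equation}
Given $\omega$, let $y_1,\dots,y_n$ be independent, with
$$\P(y_j=\pm1\mid\omega)=\sigma(\pm h_j(\omega)),\qquad\sigma(x)=\frac1{1+e^{-x}}.$$
We denote by $\mu_\ep$ the law of $(z,y)$.

For a function $\phi$ of $z$, let $\nabla_k\phi$ be half the difference between the values of $\phi$ at $z_k=1$ and at $z_k=-1$, all other variables being fixed. The next lemma collects the estimates we need.

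\begin{lem}\label{estimates}
The following hold for $n$ large enough, uniformly in $\ep$ and $\omega$.
\begin{enumerate}
\item $|\psi_j|\leq2$. Moreover $\psi_j=\sum_s\chi_{j,s}u_{j,s}$, where $|u_{j,s}|\leq2M^{-1/2}$ and $u_{j,s}$ does not depend on the keys in $B_{j,s}$.
\item $\sum_kK_{jk}=2\kappa$ and $\sum_jK_{jk}\leq3\kappa$. For $i\neq j$ and $k\neq k'$,
$$\sum_mK_{im}K_{jm}\leq\frac{5\kappa^2}n,\qquad\sum_mK_{mk}K_{mk'}\leq\frac{7\kappa^2}n.$$
\item $\frac12K_{jk}\leq-\nabla_kh_j\leq\frac32K_{jk}$.
\item $\sum_j|\nabla_k\nabla_{k'}h_j|\leq Cn^{-2/3}$ for $k\neq k'$.
\end{enumerate}
\end{lem}

\begin{proof}
Any product of some of the factors defining $\psi_j$ has modulus at most $(1+1/M)^{M/2}\leq2$. Telescoping the product gives (1), where $u_{j,s}$ is $M^{-1/2}$ times the real part of the product of the first $s-1$ factors. Point (2) follows by expanding the sums and using $|V_j|=D$, $(D_1)$ and $(D_2)$.

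A key appears in at most one factor of $\psi_j$, so $|\nabla_k\psi_j|\leq2M^{-1/2}\mathbf 1_{\{k\in V_j\}}$. Since $\beta M^{-1/2}D=O(1/\log n)$, we get $\beta|\nabla_k\psi_j|\leq K_{jk}/2$ for large $n$. This proves (3).

In the same way, $|\nabla_k\nabla_{k'}\psi_j|$ is at most $2M^{-1/2}$ if $k,k'$ lie in the same block $B_{j,s}$. It is at most $2/M$ if they lie in two different blocks of $V_j$, and it vanishes otherwise. By $(D_2)$ and $(D_3)$,
$$\sum_j|\nabla_k\nabla_{k'}h_j|\leq\beta\Big(\frac{16}{\sqrt M}+\frac{4D^2}{nM}\Big)\leq C\beta n^{-1/3}(\log n)^2=Cn^{-2/3}.\qedhere$$
\end{proof}

\section{Negative association.}
In this section we prove the following.

\begin{prop}\label{prop-NA}
For $n$ large enough, $\mu_\ep$ is N.A. for every choice of $\ep$.
\end{prop}

Let $f$ and $g$ be nondecreasing functions of $(z,y)$ which depend on disjoint sets of coordinates. Exchanging them if necessary, we may assume that the set $W$ of keys on which $g$ depends satisfies $|W|\leq n/2$.

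For $z\in\X_n$ and $h\in\R^n$, define
$$\hat g(z,h)=\sum_{y\in\X_n}g(z,y)\prod_i\sigma(y_ih_i),\qquad g_j=\frac{\partial\hat g}{\partial h_j},\qquad g^*_k=\nabla_k\hat g.$$
In the definition of $g_k^*$, the vector $h$ is held fixed. Write $y_{-j}$ for $(y_i)_{i\neq j}$, and $y^{j,\pm}$ for its completion by $y_j=\pm1$. Then
\begin{align}
g_j(z,h)&=\sum_{y_{-j}}\big(g(z,y^{j,+})-g(z,y^{j,-})\big)\,\sigma'(h_j)\prod_{i\neq j}\sigma(y_ih_i),\label{gj}\\
g_k^*(z,h)&=\sum_y\nabla_kg(z,y)\prod_i\sigma(y_ih_i).\label{gk}
\end{align}
These functions are nonnegative, and they vanish unless $g$ depends on the corresponding coordinate. We define $\hat f,f_i,f^*_k$ in the same way.

We have $\sigma'(x)=\sigma(x)\sigma(-x)$. The first and second derivatives of $\log\sigma$ and $\log\sigma'$ are bounded by $1$ in absolute value. Hence each function $\phi$ among $f_i,f_k^*,g_j,g_k^*$ satisfies
\begin{equation}\label{loglip}
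\forall h,h'\in\R^n,\quad\phi(z,h')\leq e^{\|h-h'\|_1}\phi(z,h).
\end{equation}

We write $\phi(\omega)$ for $\phi(z,h(\omega))$, and we put
$$F(\omega)=\hat f(z,h(\omega)),\qquad G(\omega)=\hat g(z,h(\omega)),$$
$$S_f=\sum_if_i,\qquad S_g=\sum_jg_j,\qquad S^*_g=\sum_kg_k^*.$$
Given $\omega$, the variables $f(z,y)$ and $g(z,y)$ are independent. Therefore
$$\Cov_{\mu_\ep}(f,g)=\Cov(F(\omega),G(\omega)).$$
The first lemma bounds the contribution of the keys to this covariance. In it, $\nabla_kF$ and $\nabla_kG$ include the dependence on $z_k$ through the fields.

\begin{lem}\label{keys}
For all $\omega$ and $\omega'$,
$$\sum_k\nabla_kF(\omega)\nabla_kG(\omega')\leq\frac{S_f(\omega)}n\Big(20\kappa^2S_g(\omega')-\frac\kappa4S^*_g(\omega')\Big).$$
\end{lem}

\begin{proof}
Let $h=h(\omega)$. Let $\tilde z$ be obtained from $z$ by changing the sign of $z_k$, and let $\tilde h$ be the corresponding field. Then $h-\tilde h=2z_k\nabla_kh$, so Lemma \ref{estimates} gives $\|h-\tilde h\|_1\leq9\kappa$. Inserting $\hat f(z,\tilde h)$ in the difference $\hat f(z,h)-\hat f(\tilde z,\tilde h)=2z_k\nabla_kF(\omega)$, we obtain $\nabla_kF(\omega)=p_k-q_k$, with
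$$p_k=f_k^*(z,\tilde h),\qquad q_k=\sum_i(-\nabla_kh_i)\int_0^1f_i\big(z,\tilde h+v(h-\tilde h)\big)\,dv.$$
Since $e^{9\kappa}\leq4/3$, inequality (\ref{loglip}) and Lemma \ref{estimates}(3) give
$$p_k\geq\frac34f_k^*(\omega),\qquad\frac38\sum_iK_{ik}f_i(\omega)\leq q_k\leq2\sum_iK_{ik}f_i(\omega).$$
Likewise $\nabla_kG(\omega')=p'_k-q'_k$, with the same bounds in terms of $g^*_k(\omega')$ and $g_j(\omega')$.

The functions $f$ and $g$ cannot both depend on $z_k$, so $p_kp_k'=0$. Also $p_kq_k'\geq0$. Therefore
$$\nabla_kF(\omega)\nabla_kG(\omega')\leq q_kq'_k-q_kp'_k.$$
Since $K_{ik}\geq\kappa/n$, we have $\sum_kq_kp'_k\geq\frac\kappa{4n}S_f(\omega)S^*_g(\omega')$. Finally $f_i(\omega)g_i(\omega')=0$ for every $i$, so Lemma \ref{estimates}(2) gives
$$\sum_kq_kq'_k\leq4\sum_{i\neq j}f_i(\omega)g_j(\omega')\sum_kK_{ik}K_{jk}\leq\frac{20\kappa^2}nS_f(\omega)S_g(\omega').\qedhere$$
\end{proof}

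Next we show that $g$ is nearly blind to the hidden variable. We need an elementary fact about parities under measures which are close to product measures.

\begin{lem}\label{parity}
Let $P$ be a product probability measure on $\X_r$ whose coordinates have means in $[-1/2,1/2]$. Let $w:\X_r\to(0,\infty)$ satisfy
$$|\nabla_k\log w|\leq\frac14,\qquad|\nabla_k\nabla_{k'}\log w|\leq\eta\quad(k\neq k'),$$
where $r^2\eta\leq1/4$. Then, for every $\phi:\X_r\to\R^+$,
$$\big|\E_P[z_1\cdots z_r\,\phi w]\big|\leq\big(4r^2\eta+2(3/4)^r\big)\E_P[\phi w]+4\sum_k\E_P\big[|\nabla_k\phi|\,w\big].$$
\end{lem}

\begin{proof}
Put $\mathbf 1=(1,\dots,1)$, $\lambda_k=\nabla_k\log w(\mathbf 1)$ and
$$w_0(z)=w(\mathbf 1)\exp\Big(\sum_k\lambda_k(z_k-1)\Big).$$
Go from $\mathbf 1$ to $z$ by changing one coordinate at a time. At the $m$-th step, the increments of $\log w$ and $\log w_0$ differ by at most $4(m-1)\eta$. So $|\log(w/w_0)|\leq2r^2\eta\leq1/2$. It follows that
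\begin{equation}\label{w0}
w_0\leq2w\qquad\text{and}\qquad|w-w_0|\leq4r^2\eta\,w.
\end{equation}

The probability measure $Q$ proportional to $w_0P$ is a product measure. If $z_k$ has mean $m_k$ under $P$, its mean under $Q$ is $\tanh(\operatorname{artanh}m_k+\lambda_k)\in[-3/4,3/4]$. Hence
\begin{align*}
\big|\E_Q[z_1\cdots z_r\,\phi]\big|&\leq(3/4)^r\,\E_Q\phi+\E_Q|\phi-\E_Q\phi|\\
&\leq(3/4)^r\,\E_Q\phi+2\sum_k\E_Q|\nabla_k\phi|.
\end{align*}
The last step follows by replacing the coordinates, one after the other, by independent copies. Multiply by $\E_Pw_0$ and use (\ref{w0}) to conclude.
\end{proof}

\begin{lem}\label{blind}
Fix $\Gamma$ and $t$, and let $z$ be distributed according to a product measure $P$ whose coordinates have means in $[-1/2,1/2]$. For $n$ large enough,
$$\Big|\E_P\sum_j\psi_j(z)g_j(\omega)\Big|\leq C\,\frac{(\log n)^2}{n^{1/3}}\,\E_P\big[S_g(\omega)+S_g^*(\omega)\big].$$
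\end{lem}

\begin{proof}
Let $R_{j,s}$ be the sets given by Lemma \ref{assign} for $W$. Fix $(j,s)$, and write $R=R_{j,s}$. Fix also $y_{-j}$ and the keys outside $R$. Consider the following functions of the $r$ remaining keys:
$$\phi=g(z,y^{j,+})-g(z,y^{j,-})\geq0,\qquad w=\sigma'(h_j(\omega))\prod_{i\neq j}\sigma(y_ih_i(\omega)).$$

We check that Lemma \ref{parity} applies. We have $\log w=\sum_i\Lambda_i(h_i(\omega))$, with $|\Lambda_i'|\leq1$ and $|\Lambda_i''|\leq1$. By Lemma \ref{estimates},
$$|\nabla_k\log w|\leq\sum_i|\nabla_kh_i|\leq\frac{9\kappa}2\leq\frac14.$$
For the mixed differences, use the inequality
$$|\Lambda_i(x+p+q+v)-\Lambda_i(x+p)-\Lambda_i(x+q)+\Lambda_i(x)|\leq|v|+|p||q|.$$
Take for $x$, $x+p$, $x+q$ and $x+p+q+v$ the values of $h_i$ when $(z_k,z_{k'})$ equals $(-1,-1)$, $(1,-1)$, $(-1,1)$ and $(1,1)$. Then $|p|\leq3K_{ik}$, $|q|\leq3K_{ik'}$ and $v=4\nabla_k\nabla_{k'}h_i$. By Lemma \ref{estimates} again,
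$$4|\nabla_k\nabla_{k'}\log w|\leq\sum_i\big(4|\nabla_k\nabla_{k'}h_i|+9K_{ik}K_{ik'}\big)\leq Cn^{-2/3}.$$
So we can take $\eta=Cn^{-2/3}$. Note also that $(3/4)^r\leq n^{-4}$.

Now we sum over $y_{-j}$. By (\ref{gj}), $\sum_{y_{-j}}\phi w=g_j(\omega)$. Since $g$ is nondecreasing,
$$|\nabla_k\phi|\leq\nabla_kg(z,y^{j,+})+\nabla_kg(z,y^{j,-}).$$
As $\sigma'(h_j)\leq\sigma(\pm h_j)$, formula (\ref{gk}) gives $\sum_{y_{-j}}|\nabla_k\phi|\,w\leq g^*_k(\omega)$.

By Lemma \ref{estimates}(1), $\chi_{j,s}u_{j,s}$ equals $\prod_{k\in R}z_k$ times a function of the keys outside $R$ which is bounded by $2M^{-1/2}$. Apply Lemma \ref{parity}, sum over $y_{-j}$, and integrate over the keys outside $R$. This yields
$$\big|\E_P[\chi_{j,s}u_{j,s}\,g_j]\big|\leq\frac2{\sqrt M}\Big(C\frac{(\log n)^2}{n^{2/3}}\,\E_Pg_j+4\sum_{k\in R_{j,s}}\E_Pg^*_k\Big).$$
It remains to sum over $(j,s)$. The function $g_k^*$ vanishes unless $k\in W$, and such a key lies in at most $4r$ of the sets $R_{j,s}$. The sum is therefore at most
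$$C\sqrt M\,\frac{(\log n)^2}{n^{2/3}}\,\E_PS_g+\frac{32r}{\sqrt M}\,\E_PS^*_g,$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-NA}]
For $\rho\in[0,1]$, put $\bar\rho=\min(2\rho,1)$. We couple $\omega$ with a copy $\omega'=(z',\Gamma',t')$, treating the three components independently:
\begin{itemize}
\item the pairs $(z_k,z'_k)$ are independent, with $\E[z_kz_k']=\rho$;
\item $\Gamma'=\rho\Gamma+\sqrt{1-\rho^2}\,\tilde\Gamma$, where $\tilde\Gamma$ is an independent copy of $\Gamma$;
\item $t'=\bar\rho\,t+\sqrt{1-\bar\rho^2}\,\tilde t$, where $\tilde t$ is an independent copy of $t$.
\end{itemize}
With this choice, the correlation between $t$ and $t'$ varies only while $z'$ is still far from being determined by $z$.

The function $\Theta(\rho)=\E[F(\omega)G(\omega')]$ is continuous, and
$$\Theta(1)-\Theta(0)=\Cov_{\mu_\ep}(f,g).$$
We will show that $\Theta$ is nonincreasing.

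The functions $F$ and $G$ are smooth in $(\Gamma,t)$ with bounded derivatives, so Gaussian integration by parts applies. For the keys, the average of $F(\omega)G(\omega')$ over one pair $(z_k,z_k')$ is affine in $\E[z_kz_k']$, with slope $\nabla_kF(\omega)\nabla_kG(\omega')$. Thus, for $\rho\in(0,1)\setminus\{1/2\}$,
\begin{align*}
\Theta'(\rho)={}&\sum_k\E\big[\nabla_kF(\omega)\nabla_kG(\omega')\big]+\sum_{i,j}\E[\Gamma_i\Gamma_j]\,\E\big[f_i(\omega)g_j(\omega')\big]\\
&+2\,\mathbf 1_{\{\rho<1/2\}}\,\E\big[\partial_tF(\omega)\,\partial_tG(\omega')\big].
\end{align*}
Set
$$Z=\E\big[S_f(\omega)\big(S_g(\omega')+S_g^*(\omega')\big)\big]\geq0.$$
The diagonal terms of the second sum vanish, so this sum equals $-\frac1n\E[S_f(\omega)S_g(\omega')]$. By Lemma \ref{keys}, and since $1-20\kappa^2\geq\kappa/4$, the first two sums add up to at most $-\frac\kappa{4n}Z$.

Suppose now that $\rho<1/2$. By (\ref{field}),
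$$|\partial_tF(\omega)|\leq2\beta S_f(\omega),\qquad\partial_tG(\omega')=\beta\tanh'(t')\sum_j\psi_j(z')g_j(\omega').$$
Given $(\omega,\Gamma',t')$, the keys $z'_k$ are independent, with means $\rho z_k\in[-1/2,1/2]$. Applying Lemma \ref{blind} conditionally, we get
$$\big|\E\big[\partial_tF(\omega)\,\partial_tG(\omega')\big]\big|\leq C\beta^2\,\frac{(\log n)^2}{n^{1/3}}\,Z=\frac C{n(\log n)^2}\,Z.$$
In all cases,
$$\Theta'(\rho)\leq\frac1n\Big(\frac C{(\log n)^2}-\frac\kappa4\Big)Z.$$
This is nonpositive once $n$ exceeds an absolute constant.
\end{proof}

\begin{rem}
Up to logarithms, two requirements determine the parameters. The fields must decrease with the keys, which asks for $\beta\sqrt M\lesssim1$. The effect of $t$ must be dominated by negative correlations of size $1/n$, which asks for $\beta^2/\sqrt M\lesssim1/n$. Together they give $\beta\approx n^{-1/3}$, and the distance obtained in the next section is about $\beta n$.
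\end{rem}

\section{Two distant sets.}
We now show that, for a suitable $\ep$, the sign of $t$ can be recovered from $(z,y)$ even after an adversary has changed almost $n^{2/3}$ coordinates. The statistic is
$$T(z,y)=\sum_jy_j\psi_j(z).$$
Changing one key can change $T$ by as much as $n^{1/3}$, so the Lipschitz constant of $T$ is of no use. Instead, we bound the gain of the adversary by the entropy of its choice, through a norm-entropy inequality.

\begin{prop}\label{prop-far}
Let $u=u_n$ be positive integers with $u=o(n^{2/3}(\log n)^{-3})$. For each large $n$, there are signs $\ep$ and sets $A_+,A_-\subset\X_{2n}$ such that $\mu_\ep(A_\pm)\geq1/2-o(1)$ and $d(A_+,A_-)>u$.
\end{prop}

\begin{proof}
Choose the $\ep_{j,s}$ to be independent uniform signs, independent of $\omega$. Let $\P_\omega$ and $\E_\omega$ denote probability and expectation over $(\ep,y)$, given $\omega$. Under $\P_\omega$, the $\chi_{j,s}(z)$ are independent uniform signs, and the vectors $((\ep_{j,s})_s,y_j)$, $j\in[n]$, are independent. Put $h_j^0=\Gamma_j-\sum_kK_{jk}z_k$. Then
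$$\E_\omega[y_j\mid\ep]=\tanh(h_j/2),\qquad h_j=h^0_j+\beta\tanh(t)\psi_j(z).$$
We will also use the orthogonal expansion
\begin{equation}\label{expansion}
\psi_j=\sum_{S\subset[M],\ |S|\text{ odd}}(-1)^{(|S|-1)/2}M^{-|S|/2}\prod_{s\in S}\chi_{j,s}.
\end{equation}
It shows that $\E_\omega\psi_j(z')=0$ for every fixed $z'$, and that $\E_\omega\psi_j(z)^2\geq1$.

\medskip
\emph{The mean of $T$.} We have
$$\E_\omega[y_j\psi_j(z)]=\E_\omega\big[\big(\tanh(h_j/2)-\tanh(h_j^0/2)\big)\psi_j(z)\big].$$
By the mean value theorem, this quantity has the sign of $t$. If $|\Gamma_j|\leq2$, then $|h_j|$ and $|h_j^0|$ are at most $3$, and its absolute value is at least $c\beta|\tanh t|$. Hence
\begin{equation}\label{meanT}
\operatorname{sign}(t)\,\E_\omega T(z,y)\geq c\beta\,|\tanh t|\;\#\{j:|\Gamma_j|\leq2\}.
\end{equation}
By the law of large numbers, the last cardinality exceeds $n/2$ with probability tending to $1$. By independence,
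\begin{equation}\label{varT}
\E_\omega\big|T(z,y)-\E_\omega T(z,y)\big|\leq2\sqrt n=o(\beta n).
\end{equation}

\medskip
\emph{Changing keys.} For $U\subset[n]$ with $|U|\leq u$, let $z^U$ be obtained from $z$ by changing the signs of the keys in $U$. Put
$$\xi_j=\psi_j(z^U)-\psi_j(z),\qquad Y_U=T(z^U,y)-T(z,y)=\sum_jy_j\xi_j.$$
Passing from $z$ to $z^U$ changes at most $|U\cap V_j|$ of the signs $\chi_{j,s}$. So (\ref{expansion}) gives
$$\E_\omega\xi_j^2\leq4\,|U\cap V_j|\,\frac1M\Big(1+\frac1M\Big)^{M-1}\leq\frac{12\,|U\cap V_j|}M.$$
By $(D_1)$, it follows that $\sum_j\E_\omega\xi_j^2\leq v$, where $v=96\,ru$.

Since $\E_\omega\xi_j=0$ and $|h_j-h_j^0|\leq2\beta$, we have $|\E_\omega[y_j\xi_j]|\leq\beta\,\E_\omega|\xi_j|$. Thus
\begin{equation}\label{meanY}
|\E_\omega Y_U|\leq\beta\sqrt{nv}=o(\beta n).
\end{equation}
The variables $y_j\xi_j$ are independent and bounded by $4$. As $e^x\leq1+x+x^2$ on $[-1,1]$,
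$$\forall\lambda\in[-1/4,1/4],\quad\log\E_\omega e^{\lambda(Y_U-\E_\omega Y_U)}\leq v\lambda^2.$$

We apply Theorem \ref{criterion}(1) to the measure $\P_\omega$ and the class
$$\Phi=\{\pm(Y_U-\E_\omega Y_U):|U|\leq u\}.$$
The function $\alpha$ is defined by $\alpha^\circledast(\lambda)=v\lambda^2$ on $[0,1/4]$ and $\alpha^\circledast=+\infty$ elsewhere. Since $\alpha(x)\geq x/4-v/16$, we obtain
\begin{equation}\label{NE}
\forall\nu,\quad\|\nu-\P_\omega\|^*_\Phi\leq4\Ent(\nu\mid\P_\omega)+\frac v4.
\end{equation}
Partition the probability space into events $E_\varphi$, $\varphi\in\Phi$, so that $\varphi$ attains the maximum of $\Phi$ on $E_\varphi$. For each nonempty $E_\varphi$, apply (\ref{NE}) to $\nu=\P_\omega(\,\cdot\mid E_\varphi)$, whose relative entropy is $-\log\P_\omega(E_\varphi)$. Averaging with the weights $\P_\omega(E_\varphi)$ gives
\begin{equation}\label{maxY}
\E_\omega\max_{|U|\leq u}|Y_U-\E_\omega Y_U|\leq4\log\big(2(n+1)^u\big)+\frac v4\leq Cu\log n=o(\beta n).
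\end{equation}

\medskip
\emph{Conclusion.} Let $B(x,u)$ be the closed Hamming ball of center $x$ and radius $u$. Changing at most $u$ signals changes $T$ by at most $4u$. Together with (\ref{varT}), (\ref{meanY}) and (\ref{maxY}), this shows that, uniformly in $\omega$,
$$\E_\omega\max_{x'\in B((z,y),u)}\big|T(x')-\E_\omega T(z,y)\big|=o(\beta n).$$
The law of $t$ does not depend on $n$ and has no atom at $0$. So (\ref{meanT}) and Markov's inequality show that the event
$$\big\{\forall x'\in B((z,y),u),\ \ t\,T(x')>0\big\}$$
has probability $1-o(1)$. By Fubini's theorem, we can fix $\ep$ so that its conditional probability given $\ep$ is $1-o(1)$. For this $\ep$, define
$$A_\pm=\{x\in\X_{2n}:\pm T>0\text{ on }B(x,u)\}.$$
Clearly $d(A_+,A_-)>u$. Since $t$ is independent of $\ep$ and symmetric, $\mu_\ep(A_\pm)\geq1/2-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=\lfloor N/2\rfloor$, and apply Proposition \ref{prop-far} with $u=\lceil\Delta_{2n+1}\rceil$. For large $N$, we have $u\geq\Delta_N$. By Proposition \ref{prop-NA}, the resulting measure $\mu_\ep$ is N.A. If $N$ is even, take $\mu=\mu_\ep$. If $N$ is odd, add one independent uniform coordinate and replace $A_\pm$ by $A_\pm\times\{-1,1\}$. This proves the first assertion.

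For large $N$, both sets have measure at least $1/3$. The function
$$\varphi=\min\big(d(\,\cdot\,,A_-),\Delta_N\big)$$
is $1$-Lipschitz. It vanishes on $A_-$ and equals $\Delta_N$ on $A_+$. Hence $\mean\leq2\Delta_N/3$ and $\Var_\mu(\varphi)\geq\mu(A_+)\mu(A_-)\Delta_N^2$, which gives (\ref{main-bis}). Since $\Delta_N^2/N\to\infty$, this contradicts (\ref{Mossel}).
\end{proof}

\section{Applications to transportation cost inequalities.}
We begin with the passage to larger scales.

\begin{proof}[Proof of Theorem \ref{scales}]
Let $m$ be the largest integer such that $m^{1/3}(\log m)^4\leq1/(6\delta)$. If $\delta_0$ is small enough, then (\ref{main-bis}) holds in dimension $m$, for some N.A. measure $\mu_m$ and some $1$-Lipschitz function $\varphi_m$. Moreover,
$$m\leq\delta^{-3}\leq N,\qquad\frac{\Delta_m}m\geq6\delta,\qquad\frac1m\leq C\delta^3\log^{12}(1/\delta),$$
where the last inequality comes from the maximality of $m$.

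Put $L=\lfloor N/m\rfloor\geq N/(2m)$. Let $\mu$ be the product of $L$ copies of $\mu_m$ and of $N-Lm$ uniform coordinates; this measure is N.A. Let $\varphi\in\Lip$ be the sum of the $L$ corresponding copies of $\varphi_m$. With probability at least $3^{-L}\geq3^{-N/m}$, each copy exceeds its mean by at least $\Delta_m/3$. On this event,
$$\varphi-\mean\geq\frac{L\Delta_m}3\geq\delta N.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{TCI}]
Let $\varphi$ be as in (\ref{main-bis}). Since $e^{x^2}\geq1+x^2$, Theorem \ref{criterion}(2) gives
$$\frac{\Delta_N}3\leq\sqrt{\Var_\mu(\varphi)}\leq\|\varphi-\mean\|_\tau\leq3a.$$
This proves (1).

For (2), fix $\delta\in(0,\delta_0]$ and choose $N\geq\delta^{-3}$ for which the hypothesis holds. Take $\mu$ and $\varphi$ from Theorem \ref{scales}, and let $\nu$ be $\mu$ conditioned on $\{\varphi\geq\mean+\delta N\}$. Then
$$\Tdnm\geq\delta N\qquad\text{and}\qquad\Hnm\leq CN\delta^3\log^{12}(1/\delta).$$
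The result follows because $\alpha$ is nondecreasing.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} R.~Adamczak and B.~Polaczyk. Concentration inequalities for some negatively dependent binary random variables. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 20, 2023.

\bibitem{BG} S.~G. Bobkov and F.~G\"otze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \emph{J. Funct. Anal.}, 163:1--28, 1999.

\bibitem{BV} F.~Bolley and C.~Villani. Weighted Csisz\'ar--Kullback--Pinsker inequalities and applications to transportation inequalities. \emph{Ann. Fac. Sci. Toulouse Math.}, 14:331--352, 2005.

\bibitem{BBL} J.~Borcea, P.~Br\"and\'en and T.~M. Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.}, 22:521--567, 2009.

\bibitem{CV} T.~C. Christofides and E.~Vaggelatou. A connection between supermodular ordering and positive/negative association. \emph{J. Multivariate Anal.}, 88:138--151, 2004.

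\bibitem{DGW} H.~Djellout, A.~Guillin and L.~Wu. Transportation cost-information inequalities and applications to random dynamical systems and diffusions. \emph{Ann. Probab.}, 32:2702--2732, 2004.

\bibitem{DR} D.~Dubhashi and D.~Ranjan. Balls and bins: a study in negative dependence. \emph{Random Structures Algorithms}, 13:99--124, 1998.

\bibitem{GV} K.~Garbe and J.~Vondr\'ak. Concentration of Lipschitz functions of negatively dependent variables. arXiv:1804.10084, 2018.

\bibitem{Goz} N.~Gozlan. Integral criteria for transportation-cost inequalities. \emph{Electron. Commun. Probab.}, 11:64--77, 2006.

\bibitem{GL} N.~Gozlan and C.~L\'eonard. A large deviation approach to some transportation cost inequalities. \emph{Probab. Theory Related Fields}, 139:235--283, 2007.

\bibitem{HS} J.~Hermon and J.~Salez. Modified log-Sobolev inequalities for strong-Rayleigh measures. \emph{Ann. Appl. Probab.}, 33:1501--1514, 2023.

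\bibitem{Hoe} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{HPS} C.~Houdr\'e, V.~P\'erez-Abreu and D.~Surgailis. Interpolation, correlation identities, and inequalities for infinitely divisible variables. \emph{J. Fourier Anal. Appl.}, 4:651--668, 1998.

\bibitem{JDP} K.~Joag-Dev and F.~Proschan. Negative association of random variables, with applications. \emph{Ann. Statist.}, 11:286--295, 1983.

\bibitem{Mar} K.~Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory}, 32:445--446, 1986.

\bibitem{New} C.~M. Newman. Asymptotic independence and limit theorems for positively and negatively dependent random variables. In \emph{Inequalities in Statistics and Probability}, IMS Lecture Notes Monogr. Ser. 5, 127--140, 1984.

\bibitem{PP} R.~Pemantle and Y.~Peres. Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \emph{Combin. Probab. Comput.}, 23:140--160, 2014.

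\bibitem{Pitt} L.~D. Pitt. Positively correlated normal variables are associated. \emph{Ann. Probab.}, 10:496--499, 1982.

\bibitem{Shao} Q.-M. Shao. A comparison theorem on moment inequalities between negatively associated and independent random variables. \emph{J. Theoret. Probab.}, 13:343--356, 2000.

\end{thebibliography}
\end{document}
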